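# A short proof that weak\* Morita equivalence passes to maximal W\*-covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blecher and Kashyap proved that a weak\* Morita equivalence of dual operator algebras extends to a Rieffel–Morita equivalence of their maximal W\*-covers. They also identified the equivalence bimodule and embedded one linking algebra in the other. We give a short, elementary proof of the full theorem, starting from the definition. It uses no module categories, ultraproducts, commutants or multipliers. Of the normal Haagerup tensor product it uses only the definition and the universal property.

## 1. Introduction

### Definitions

*Normal* means weak\* continuous, separately in each variable for bilinear maps. Limits in dual spaces are weak\* limits. We often use that the matrix norms of a dual operator space are weak\* lower semicontinuous. All matrices are finite, and a matrix is *contractive* if its norm is at most 1. A bilinear map is completely contractive if the matrix product it induces takes pairs of contractive matrices to contractive matrices.

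A *dual operator algebra* $M$ is a unital weak\* closed algebra of Hilbert space operators. A *normal representation* of $M$ is a unital, normal, completely contractive homomorphism $M\to B(H)$. The von Neumann algebra $W^*_{\max}(M)$ contains $M$ and is generated by it, and every normal representation of $M$ extends to a normal \*-representation of $W^*_{\max}(M)$ [BS]. A *dual operator module* is a dual operator space with a unital, normal, completely contractive action.

Let $E$ be a right and $F$ a left dual operator $M$-module. For a row $a$ over $E$ and a column $c$ over $F$, write $a\odot c=\sum_i a_i\otimes c_i$. By definition, $E\otimes^{\sigma h}_M F$ is the dual of the operator space of normal, completely bounded, $M$-balanced bilinear forms $\omega$ on $E\times F$. Their norm is
$$\|\omega\|=\sup\{|\omega(a\odot c)| : a,c\text{ contractive}\}.\tag{1}$$
The map $(e,f)\mapsto e\otimes f$ is normal and completely contractive. Every normal, completely bounded, balanced bilinear map into a dual operator space factors through it by a unique normal linear map with the same cb-norm [EP, Proposition 2.2].

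A *weak\* Morita context* $(M,N,X,Y)$ consists of dual operator algebras $M,N$ and dual operator bimodules ${}_MX_N$, ${}_NY_M$ such that
$$X\otimes^{\sigma h}_N Y\cong M,\qquad Y\otimes^{\sigma h}_M X\cong N\tag{2}$$
by completely isometric, weak\* homeomorphic bimodule maps. Its *weak linking algebra* is
$$L=\begin{pmatrix}M&X\\Y&N\end{pmatrix}.$$
The product of $L$ comes from (2), after the adjustment in Lemma 1. Its matrix norms come from its action on $H\oplus(Y\otimes^{\sigma h}_M H^c)$, where $M\subset B(H)$ and $H^c=B(\mathbb C,H)$ [BK1, §4]. We prove below that these definitions make sense.

Von Neumann algebras $C\subset B(H)$ and $D\subset B(K)$ are Morita equivalent in Rieffel's sense if there is a weak\* closed $D$-$C$-bimodule $Z\subset B(H,K)$ such that $Z^*Z$ and $ZZ^*$ span weak\* dense subspaces of $C$ and $D$. Then $Z$ is an *equivalence bimodule*, with linking von Neumann algebra $\begin{pmatrix}C&Z^*\\Z&D\end{pmatrix}$. See [R] and [BLM, §8.5].

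### The theorem

**Theorem** (Blecher–Kashyap [BK1, Theorems 5.1 and 5.2]). *Let $(M,N,X,Y)$ be a weak\* Morita context, and put $C=W^*_{\max}(M)$ and $D=W^*_{\max}(N)$.*

**(a)** *$C$ and $D$ are Morita equivalent in Rieffel's sense, through an equivalence $D$-$C$-bimodule $Z$.*

**(b)** *The linking von Neumann algebra of $Z$ contains $L$ completely isometrically, corner by corner, as a weak\* closed subalgebra.*

**(c)** *Multiplication induces completely isometric, weak\* homeomorphic module isomorphisms*
$$Y\otimes^{\sigma h}_M C\;\cong\; Z\;\cong\; D\otimes^{\sigma h}_N Y,\qquad X\otimes^{\sigma h}_N D\;\cong\; Z^*\;\cong\; C\otimes^{\sigma h}_M X .$$

### Previous proofs

The proof in [BK1] (see also the thesis [K1]) first develops a calculus for $\otimes^{\sigma h}_M$, including associativity and normality of the module actions. It deduces an equivalence of module categories and uses an ultraproduct to show that $Y\otimes^{\sigma h}_M H^c$ is a Hilbert space. It then needs an isomorphism of commutants, the fact that induction preserves universal representations, and a separate theorem that a context with one selfadjoint algebra is selfadjoint.

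The simplest later treatments I know use weak\* rigged modules [BK2]. Blecher and Kraus [BKr, §2] simplified the construction of the inner product, still working through the Hilbert space $Y\otimes^{\sigma h}_M H^c$. From that theory, [BK3, §2.1] quickly shows that $C$ is Morita equivalent to the algebra of adjointable maps on $Y\otimes^{\sigma h}_M C$, but that argument does not identify this algebra with $D$. A categorical comparison of $C$ and $D$ appears in [K2, §3]. As routes to the theorem, all of these rest on the tensor calculus of [BK1].

### What is new

The contribution here is the proof. Three devices replace the machinery above.

1. Representations are induced on the *algebraic* tensor product. One inequality, (6), produces both the Hilbert space and the operator bounds.
2. We induce once from $M$ and once from $N$, and take the direct sum. Both corners are then maximal for trivial reasons. We never need to know that induction is functorial, is invertible, or preserves universality.
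3. The normal tensor products are computed last, from a parallelogram inequality in their preduals, (8). This replaces the tensor calculus.

Several ingredients are older. Factored approximate identities and the norm formula of Lemma 5 come from [BMP]. The positivity argument in Lemma 3 is a variant of that of [BMP, Theorem 6.2]. Limit formulas for inner products occur in [B2, BK2, BKr]. The selfadjoint algebra generated by a linking algebra is used in [B1, BMN, BK1]. Lemma 1 is the usual passage from an equivalence to an adjoint equivalence, and is part of [BK1, Theorem 3.3]. All five lemmas are proved in full here.

## 2. The product on $L$

Write $(x,y)\in M$ and $[y,x]\in N$ for the images of $x\otimes y$ and $y\otimes x$ under (2). The tensors $a\odot c$ in (1) form an absolutely convex set, as one sees by concatenating scaled rows and columns. By the bipolar theorem they are weak\* dense in the unit ball. So there are contractive rows $y_s,u_t$ and contractive columns $x_s,v_t$ with
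$$f_s:=[y_s,x_s]\to 1_N,\qquad e_t:=(u_t,v_t)\to 1_M.\tag{3}$$
Here $x_s,u_t$ have entries in $X$, and $y_s,v_t$ have entries in $Y$. When $x_s$, $y_s$ or $f_s$ multiplies a larger matrix, it is repeated along the diagonal.

We use two symmetries of the setting. The *swap* exchanges $(M,X)$ with $(N,Y)$. The *mirror* reverses all products, exchanging $X$ with $Y$ and rows with columns.

**Lemma 1.** *There are normal, completely contractive products $X\times Y\to M$ and $Y\times X\to N$ which, together with the module actions, make $L$ an associative algebra, and for which nets as in (3) exist.*

*Proof.* Fix $y'\in Y$. By (2) and the universal property, there is a normal map $T:N\to Y$ with $T[y,x]=y(x,y')$. Since $T(nf_s)=nT(f_s)$, we have $T(n)=nT(1)$. Put $Ry'=T(1)$. Arguing in the same way with the other isomorphism in (2), we obtain maps $R,S:Y\to Y$ with
$$y(x,y')=[y,x]\,Ry',\qquad [y,x]\,y'=(Sy)(x,y').\tag{4}$$
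They are linear complete contractions, because $Ry=\lim y_s(x_s,y)$ and $Sy=\lim\,[y,u_t]v_t$.

By (3), the identities (4) determine $Ry'$ and $Sy$ uniquely. Since the pairings are balanced bimodule maps, it follows that $R$ and $S$ are bimodule maps. Applying $S$ to the first identity and $R$ to the second gives
$$[y,x]\,SRy'=[y,x]\,y',\qquad (RSy)(x,y')=y(x,y').$$
So $S=R^{-1}$, and (4) yields the first of the identities
$$[Ry,x]\,y'=y(x,y'),\qquad x'\,[y,R'x]=(x',y)x.\tag{5}$$
The second is its mirror image, for a suitable map $R':X\to X$. Moreover,
$$[y',x'][Ry,x]=[y'(x',y),x]=[y',(x',y)x]=[y',x'][y,R'x],$$
so $[Ry,x]=[y,R'x]$ by (3).

Define $xy=(x,y)$ and $yx=[Ry,x]=[y,R'x]$. The second product is a completely contractive balanced bimodule map. Its two expressions show that it is normal in $x$ and in $y$. Associativity follows from (5). Finally $f_s=(Sy_s)x_s$, and $Sy_s$ is a contractive row. ∎

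From now on, fix *any* products and nets as in Lemma 1, and write $f_s=y_sx_s$ and $e_t=u_tv_t$. We make no further use of (2).

A *representation of $L$* will mean a unital homomorphism $\sigma:L\to B(\mathcal H)$ that is normal and completely contractive on each of $M,X,Y,N$. This requires no norm on $L$. The contractive idempotents
$$p=\sigma(1_M),\qquad q=\sigma(1_N)$$
are complementary orthogonal projections. A direct sum of representations is a representation.

## 3. Inducing representations

**Lemma 2.** *Every normal representation $\pi:M\to B(H)$ is the $M$-corner of a representation $\operatorname{Ind}\pi$ of $L$ on a Hilbert space $H\oplus K$.*

*Proof.* Let $K_0$ be the algebraic tensor product of $Y$ and $H$ over $M$. Then $H\oplus K_0$ is an $L$-module under
$$m\xi=\pi(m)\xi,\qquad y\xi=y\otimes\xi,\qquad x(y\otimes\xi)=\pi(xy)\xi,\qquad n(y\otimes\xi)=ny\otimes\xi .$$

Let $\mathbf x\in M_{j,k}(X)$ and $\kappa\in K_0^k$. Since $xf_sy\to xy$ and $\pi$ is normal, the vectors $\mathbf xf_s\kappa=(\mathbf xy_s)(x_s\kappa)$ converge weakly to $\mathbf x\kappa$ in $H^j$. Here $\mathbf xy_s$ is a matrix over $M$ of norm at most $\|\mathbf x\|$, and $x_s\kappa$ is a column of vectors of $H$. Hence
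$$\|\mathbf x\kappa\|\le\|\mathbf x\|\,\liminf_s\|x_s\kappa\|.\tag{6}$$

Taking $k=1$ and $\mathbf x=x_r$ gives $\sup_r\|x_r\kappa\|\le\liminf_s\|x_s\kappa\|$. We may therefore define
$$\|\kappa\|:=\lim_s\|x_s\kappa\|=\sup_s\|x_s\kappa\|\qquad(\kappa\in K_0).$$
This is finite, since $\|x_s(y\otimes\xi)\|\le\|y\|\|\xi\|$. As a limit of Hilbert seminorms, it is a Hilbert seminorm. Let $K$ be the Hausdorff completion of $K_0$.

For matrices $\mathbf x,\mathbf y,\mathbf n$ over $X,Y,N$, and columns $\xi$ over $H$ and $\kappa$ over $K_0$, we now have
$$\begin{aligned}
\|\mathbf x\kappa\|&\le\|\mathbf x\|\|\kappa\|,\\
\|\mathbf y\xi\|&=\lim\|(x_s\mathbf y)\xi\|\le\|\mathbf y\|\|\xi\|,\\
\|\mathbf n\kappa\|&=\lim\|(x_s\mathbf n)\kappa\|\le\|\mathbf n\|\|\kappa\|.
\end{aligned}$$
The first and third lines use (6). So the action extends to $H\oplus K$ and is completely contractive on each corner.

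It remains to check normality. The formula $\|\kappa\|=\sup_s\|x_s\kappa\|$ extends to $K$ by continuity. So the vectors $x^*\eta$, with $x\in X$ and $\eta\in H$, span a dense subspace of $K$. The vectors $y\xi$ do too. The coefficients
$$\langle x(y\xi),\eta\rangle=\langle y\xi,x^*\eta\rangle=\langle\pi(xy)\xi,\eta\rangle,\qquad \langle n(y\xi),x^*\eta\rangle=\langle\pi(xny)\xi,\eta\rangle$$
are normal in each of $x$, $y$ and $n$. A bounded operator-valued linear map whose coefficients on total sets of vectors are normal is itself normal, because norm limits of normal functionals are normal. ∎

## 4. Three properties of representations

Let $\sigma:L\to B(\mathcal H)$ be any representation, and let $W$ be the von Neumann algebra generated by $\sigma(L)$.

**Lemma 3 (corners).** *The von Neumann algebras $pWp$ and $qWq$ are generated by $\sigma(M)$ and $\sigma(N)$ respectively. The space $qWp$ is an equivalence bimodule between them, with linking algebra $W$.*

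*Proof.* We omit $\sigma$ from the notation. Let $A\subset pWp$ be the von Neumann algebra generated by $M$. Expanding $(q-f_s)^*(q-f_s)\ge0$ and $(q-f_s)(q-f_s)^*\ge0$ gives
$$f_s+f_s^*-q\le f_s^*f_s\le x_s^*x_s\le q,\qquad f_s+f_s^*-q\le f_sf_s^*\le y_sy_s^*\le q.\tag{7}$$
Since $f_s\to q$, both $x_s^*x_s$ and $y_sy_s^*$ tend to $q$. Thus, for $y,y'\in Y$ and $x,x'\in X$,
$$y^*y'=\lim\,(x_sy)^*(x_sy')\in A,\qquad x'x^*=\lim\,(x'y_s)(xy_s)^*\in A .$$
Also $XY\subset M$. So the set $V=Y\cup X^*\subset qWp$ satisfies $V^*V\subset A$.

Since $m=\lim(mu_t)v_t$ for $m\in M$ and $n=\lim(ny_s)x_s$ for $n\in N$, the words in $V\cup V^*$ span a weak\* dense subspace of $W$. A nonzero word alternates between $V$ and $V^*$. Its compression by $p$ is therefore zero or a product of elements of $V^*V$. Hence $pWp=A$.

For $Z=qWp$, the weak\* closed span of $Z^*Z$ is an ideal of $pWp$. It contains each $e_t$, hence $p$, so it equals $pWp$. The assertions about $qWq$ and $ZZ^*$ follow by the swap. ∎

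**Lemma 4 (tensor products).** *Let $G$ be a Hilbert space, and let $E\subset B(G,\mathcal H)$ be a weak\* closed subspace with $\sigma(L)E\subset E$. Then*
$$\mu:Y\otimes^{\sigma h}_M pE\to qE,\qquad \mu(y\otimes c)=\sigma(y)c,$$
*is a surjective complete isometry and a weak\* homeomorphism.*

*Proof.* By the universal property, $\mu$ is a normal complete contraction. In the other direction we have normal complete contractions $\nu_s(z)=y_s\odot\sigma(x_s)z$, and
$$\mu\nu_s(z)=\sigma(f_s)z\to z\qquad(z\in qE).$$
We claim that also $\nu_s\mu(w)\to w$ for every $w$ in the tensor product.

Let $\omega$ be a normal functional on the tensor product. For a contraction $f\in N$, let $\omega_f$ be the normal functional given by the balanced form $(y,c)\mapsto\omega(fy\otimes c)$. Since $\nu_s\mu(y\otimes c)=f_sy\otimes c$, we have $\omega\circ\nu_s\mu=\omega_{f_s}$. The key estimate is
$$\|\omega+\omega_f\|^2+\|\omega-\omega_f\|^2\le4\|\omega\|^2.\tag{8}$$
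To prove it, take contractive rows $a,a'$ over $Y$, contractive columns $c,c'$ over $pE$, and scalars with $|\alpha|^2+|\beta|^2\le1$. Then
$$\alpha(\omega+\omega_f)(a\odot c)+\beta(\omega-\omega_f)(a'\odot c')
=\omega\left(\begin{pmatrix}1+f&1-f\end{pmatrix}\begin{pmatrix}a&0\\0&a'\end{pmatrix}\odot\begin{pmatrix}\alpha c\\ \beta c'\end{pmatrix}\right).$$
The first matrix has norm $\|2+2ff^*\|^{1/2}\le2$, and the other two are contractive. So the right side has modulus at most $2\|\omega\|$. Taking suprema and using (1) proves (8).

Now $\omega_{f_s}(a\odot c)\to\omega(a\odot c)$ for all $a$ and $c$. So (1) gives $\liminf\|\omega+\omega_{f_s}\|\ge2\|\omega\|$, and (8) forces $\|\omega-\omega_{f_s}\|\to0$. This proves the claim.

For every matrix $w$ over the tensor product, it follows that
$$\|w\|\le\liminf\|\nu_s\mu(w)\|\le\|\mu(w)\|.$$
Thus $\mu$ is a complete isometry. It is onto, since it maps any weak\* cluster point of the bounded net $\nu_s(z)$ to $z$. A normal surjective isometry is the adjoint of a surjective isometry, so its inverse is normal. ∎

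Take $\sigma=\operatorname{Ind}\pi$ and $E=B(\mathbb C,H\oplus K)$. Lemma 4 gives $Y\otimes^{\sigma h}_M H^c\cong K^c$, by a map fixing elementary tensors. So, for completely isometric $\pi$, the representation that defines the norms of $L$ in [BK1] is exactly $\operatorname{Ind}\pi$.

**Lemma 5 (norms).** *All representations $\sigma$ that are completely isometric on $M$ induce the same matrix norms on $L$. They are completely isometric on $X$, $Y$ and $N$, and have weak\* closed range.*

*Proof.* Write $\ell\in M_k(L)$ as $\begin{pmatrix}\mathbf m&\mathbf x\\ \mathbf y&\mathbf n\end{pmatrix}$, and put
$$\ell_{s,r}=\begin{pmatrix}1&0\\0&x_s\end{pmatrix}\ell\begin{pmatrix}1&0\\0&y_r\end{pmatrix}=\begin{pmatrix}\mathbf m&\mathbf xy_r\\x_s\mathbf y&x_s\mathbf ny_r\end{pmatrix}.$$
This is a matrix over $M$, so $\|\ell_{s,r}\|=\|\sigma(\ell_{s,r})\|\le\|\sigma(\ell)\|$. On the other hand,
$$\begin{pmatrix}1&0\\0&y_s\end{pmatrix}\ell_{s,r}\begin{pmatrix}1&0\\0&x_r\end{pmatrix}=\begin{pmatrix}\mathbf m&\mathbf xf_r\\f_s\mathbf y&f_s\mathbf nf_r\end{pmatrix}$$
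has iterated limit $\ell$. Hence $\|\sigma(\ell)\|=\sup_{s,r}\|\ell_{s,r}\|$, which does not depend on $\sigma$.

If $\ell$ has only one nonzero block, the same two estimates apply to the given norm of that block. So $\sigma$ is completely isometric on each corner. By the Krein–Smulian theorem, each of the four corners of $\sigma(L)$ is weak\* closed, and hence so is $\sigma(L)$. ∎

## 5. Proof of the theorem

Restrict faithful normal \*-representations of $C$ and $D$ to obtain normal representations $\pi$ of $M$ and $\rho$ of $N$. Using Lemma 2 and its swap, put
$$\sigma=\operatorname{Ind}\pi\oplus\operatorname{Ind}\rho ,$$
and let $W$ be the von Neumann algebra generated by $\sigma(L)$.

**(a)** The $M$-corner of $\sigma$ has $\pi$ as a direct summand, so its normal extension to $C$ is faithful. The range of this extension is the von Neumann algebra generated by $\sigma(M)$, which is $pWp$ by Lemma 3. Thus $C\cong pWp$, and in the same way $D\cong qWq$. By Lemma 3, $Z=qWp$ is an equivalence $D$-$C$-bimodule with linking algebra $W$.

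**(b)** The representation $\sigma$ is completely isometric on $M$. By Lemma 5 it has weak\* closed range and induces the same matrix norms as $\operatorname{Ind}\pi$. These are the norms of $L$.

**(c)** Lemma 4 with $E=Wp$ gives $Y\otimes^{\sigma h}_M C\cong qWp$. Its swap, with $E=Wq$, gives $X\otimes^{\sigma h}_N D\cong pWq$. The mirror images of these two statements, applied to the right $L$-modules $pW$ and $qW$, give $C\otimes^{\sigma h}_M X\cong pWq$ and $D\otimes^{\sigma h}_N Y\cong qWp$. All four maps are normal and are given on elementary tensors by multiplication in $W$, so they are module maps. ∎

## 6. Two by-products

**Other covers.** Let $C$ be the von Neumann algebra generated by any completely isometric normal representation $\pi$ of $M$, and take $\sigma=\operatorname{Ind}\pi$. By Lemmas 3 and 5, $D=qWq$ is generated by a completely isometric normal copy of $N$. Statements (a)–(c) hold for this pair by the same proof. This is the variant for arbitrary covers indicated at the end of [BK1, §5].

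**The selfadjoint case.** Suppose $N$ is a von Neumann algebra, so that $W^*_{\max}(N)=N$. Then (b) and (c) give $Z=Y$ and $Z^*=X$. Hence $W^*_{\max}(M)$ is the weak\* closed span of $XY$, which is $M$. So $M$ is a von Neumann algebra and $X=Y^*$. Thus [BK1, Theorem 4.4], an input to the original proof, is a consequence of this one.

## References

[B1] D. P. Blecher, *A generalization of Hilbert modules*, J. Funct. Anal. 136 (1996), 365–421.

[B2] D. P. Blecher, *A new approach to Hilbert C\*-modules*, Math. Ann. 307 (1997), 253–290.

[BK1] D. P. Blecher and U. Kashyap, *Morita equivalence of dual operator algebras*, J. Pure Appl. Algebra 212 (2008), 2401–2412. Numbering follows the September 2007 version, arXiv:0709.0757.

[BK2] D. P. Blecher and U. Kashyap, *A characterization and a generalization of W\*-modules*, Trans. Amer. Math. Soc. 363 (2011), 345–363.

[BK3] D. P. Blecher and U. Kashyap, *Rigged modules I: modules over dual operator algebras and the Picard group*, arXiv:1608.00178.

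[BKr] D. P. Blecher and J. E. Kraus, *On a generalization of W\*-modules*, arXiv:0910.5404.

[BLM] D. P. Blecher and C. Le Merdy, *Operator Algebras and Their Modules: An Operator Space Approach*, Oxford University Press, 2004.

[BMN] D. P. Blecher, P. S. Muhly and Q. Na, *Morita equivalence of operator algebras and their C\*-envelopes*, Bull. London Math. Soc. 31 (1999), 581–591.

[BMP] D. P. Blecher, P. S. Muhly and V. I. Paulsen, *Categories of operator modules (Morita equivalence and projective modules)*, Mem. Amer. Math. Soc. 143 (2000), no. 681.

[BS] D. P. Blecher and B. Solel, *A double commutant theorem for operator algebras*, J. Operator Theory 51 (2004), 435–453.

[EP] G. K. Eleftherakis and V. I. Paulsen, *Stably isomorphic dual operator algebras*, Math. Ann. 341 (2008), 99–112.

[K1] U. Kashyap, *Morita equivalence of dual operator algebras*, Ph.D. thesis, University of Houston, 2008.

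[K2] U. Kashyap, *A Morita theorem for dual operator algebras*, arXiv:0806.2704.

[R] M. A. Rieffel, *Morita equivalence for C\*-algebras and W\*-algebras*, J. Pure Appl. Algebra 5 (1974), 51–96.
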